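# A short proof of the Guevara–Phuc ε-regularity theorem by a Riccati inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guevara and Phuc proved that a suitable weak solution of the three-dimensional Navier–Stokes equations is bounded in $Q_{1/2}$ if $|u|^2$ and $p$ are small in $L_t^{2/(2-\sigma)}\dot H_x^{-\sigma}(Q_1)$ for some $\sigma\in[0,1]$. We give a short proof from the definitions. It uses the local energy inequality twice. The first use shows that the energy is small. The second shows that the averaged energy $A(r)^2$ on cylinders of radius $r$ satisfies
$$A(\rho)\le K\Big(\kappa+\int_\rho^\infty A(r)^2\,dr\Big),$$
where $\kappa$ is small. Integrating this Riccati inequality bounds $u$. No earlier regularity criterion is used.

## 1. Statement and background

Write $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0)$ and $Q_r=Q_r(0,0)$. Suprema in time are essential suprema, and $C$ denotes absolute constants. For $Q=B\times I$ put
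$$\|w\|_{V(Q)}^2=\sup_{t\in I}\int_B|w|^2\,dx+\iint_Q|\nabla w|^2 .$$

A pair $(u,p)$ is a *suitable weak solution* in $Q_1$ if $\|u\|_{V(Q_1)}<\infty$, $p\in L^{3/2}(Q_1)$, the equations
$$\partial_tu-\Delta u+\operatorname{div}(u\otimes u)+\nabla p=0,\qquad \operatorname{div}u=0$$
hold in distributions, and the local energy inequality holds. We need this inequality only for test functions of the form $\zeta^2$, with $\zeta\in C_c^\infty(B_1\times(-1,\infty))$. For these it says that, for a.e. $t\in(-1,0)$,
$$
\begin{aligned}
\int|\zeta u|^2(t)+2\int_{-1}^t\!\int\zeta^2|\nabla u|^2
\le{}&\int_{-1}^t\!\int|u|^2(\partial_t+\Delta)(\zeta^2)\\
&+2\int_{-1}^t\!\int(|u|^2+2p)\,\zeta u\cdot\nabla\zeta .
\end{aligned}\tag{1}
$$

For $0\le\sigma\le1$ let $\|\varphi\|_{\dot H^\sigma}=\||\xi|^\sigma\hat\varphi\|_{L^2(\mathbb R^3)}$, and define
$$\|f\|_{-\sigma}=\sup\Big\{\Big|\int f\varphi\Big|:\ \varphi\in C_c^\infty(B_1),\ \|\varphi\|_{\dot H^\sigma}\le1\Big\},$$
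$$[f]_\sigma=\Big(\int_{-1}^0\|f(t)\|_{-\sigma}^{\frac2{2-\sigma}}\,dt\Big)^{\frac{2-\sigma}2}.$$
The norm of $L^{-\sigma,2}(B_1)$ in [GP] is the supremum over all $\varphi$ in the unit ball of $\dot H^\sigma$ supported in $\overline{B_1}$, so it dominates $\|\cdot\|_{-\sigma}$. The following statement therefore contains the main theorem of Guevara and Phuc [GP, Theorem 1.7].

**Theorem.** *There are absolute constants $\varepsilon_0,C>0$ with the following property. If $(u,p)$ is a suitable weak solution in $Q_1$, $\sigma\in[0,1]$, and*
$$\varepsilon:=[\,|u|^2]_\sigma+[p]_\sigma\le\varepsilon_0,$$
*then $\|u\|_{L^\infty(Q_{1/2})}\le C\sqrt\varepsilon$.*

Section 4 also derives the other three new theorems of [GP], namely Theorems 1.5, 1.6 and 1.8.

### Previous proofs

One-scale criteria go back to Scheffer [S] and Caffarelli–Kohn–Nirenberg [CKN], who argued by induction on scales. Lin [L] used compactness, and Vasseur [V] used De Giorgi iteration. Wang–Zhang [WZ] and Phuc [P] proved special cases of the Theorem.

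The hard part of the Theorem is the criterion "small energy and small pressure imply boundedness" when the pressure is controlled only in $L^1$ in time.

- Choi and Vasseur [CV] proved a version with an additional condition on the maximal function of $\nabla u$.
- Guevara and Phuc [GP, Theorem 1.5] use an induction on scales that contains a second iteration for the pressure. They finish by invoking a regularity criterion of Seregin and Šverák [SS].
- Dong and Wang [DW] gave another proof. It uses a coupled iteration for energy and pressure, parabolic $L^p$ estimates and Campanato's theorem.

Later work weakened the hypotheses in Lebesgue spaces. He, Wang and Zhou [HWZ] allow $u\in L^q_tL^m_x$ with $2/q+3/m<2$ and $p\in L^1$, by reduction to the criterion above. The pressure-free criteria of [W, JWZ, WWZ, K] use local projections followed by iteration or compactness.

Albritton, Barker and Prange [ABP] gave a concise proof of a different criterion by weak–strong uniqueness. It assumes smallness in $L^4(Q_1)$ and smoothness before the final time, and it relies on the theory of very weak Stokes solutions.

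### What is new

The contribution is the proof, which makes three simplifications.

1. One closed integral inequality for one scalar function, (9) below, replaces the induction on scales, the pressure iteration and the final appeal to another criterion. It gives the $L^\infty$ bound directly.
2. The pressure is decomposed once. The part not determined by $u$ is the convolution of $p$ with a fixed test function, so negative norms need no extra work. This removes the estimates for harmonic functions and for pressure decay in [GP, Lemmas 4.1 and 4.2].
3. The local energy bound follows from a single cutoff, with no iteration over radii.

Apart from elementary calculus and integral inequalities, the proof of the Theorem uses only Plancherel's theorem and the embedding $H^1\subset L^4$. It needs no compactness, no Calderón–Zygmund $L^p$ theory, and no regularity theory for the heat or Stokes equations.

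Several ingredients are borrowed. The backward heat kernel as a test function and the splitting of the pressure into near and far fields come from [S, CKN], and (9) is a continuous counterpart of their induction. Estimating $|u|^2+2p$ by duality is the idea of [GP]. Measuring the pressure in $L^1_tL^2_x$ follows [WZ, GP]. Keeping the cutoff attached to $u$ is the usual Caccioppoli device.

## 2. The energy is small

Fix $\eta\in C_c^\infty(B_1\times(-1,1))$ with $\eta=1$ on $Q_{7/8}$. Put
$$v=\eta u,$$
extended by zero to $\mathbb R^3\times(-\infty,0)$. We write $\|\cdot\|_V$ for the energy norm on this half-space.

**Proposition 1.** *For every suitable weak solution in $Q_1$ and every $\sigma\in[0,1]$,*
$$\|v\|_V^2\le C[\,|u|^2]_\sigma+C[\,|u|^2+2p]_\sigma^2 .$$

*Proof.* Hölder's inequality in the Fourier variable gives
$$\|\varphi\|_{\dot H^\sigma}\le\|\varphi\|_2^{1-\sigma}\|\nabla\varphi\|_2^\sigma.\tag{2}$$
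Let $f\in L^{3/2}(Q_1)$, and let $w$ vanish outside $\operatorname{supp}\eta$ with $\|w\|_V<\infty$. For a.e. $t$, the mollifications of $w(t)$ converge in $H^1$, hence in $L^3$. Thus $|\int fw\,dx|\le\|f(t)\|_{-\sigma}\|w(t)\|_{\dot H^\sigma}$. By (2) and Hölder's inequality in time,
$$\int_{-1}^0\Big|\int fw\,dx\Big|\,dt\le[f]_\sigma\|w\|_V.\tag{3}$$

Take $\zeta=\eta$ in (1) and use $|\nabla v|^2\le2\eta^2|\nabla u|^2+2|u|^2|\nabla\eta|^2$. With $\psi=(\partial_t+\Delta)(\eta^2)+2|\nabla\eta|^2$, this gives
$$\int|v(t)|^2+\int_{-1}^t\!\int|\nabla v|^2\le\int_{-1}^t\!\int|u|^2\psi+2\int_{-1}^t\!\int(|u|^2+2p)\,v\cdot\nabla\eta .$$
Since $\|\psi\|_V\le C$ and $\|v\cdot\nabla\eta\|_V\le C\|v\|_V$, (3) yields
$$\|v\|_V^2\le C[\,|u|^2]_\sigma+C[\,|u|^2+2p]_\sigma\|v\|_V .$$
As $\|v\|_V$ is finite, Young's inequality finishes the proof. ∎

## 3. Small energy implies boundedness

We measure the pressure by the weak quantity
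$$P=\int_{-1}^0\sup\Big\{\Big|\int p(t)\varphi\,dx\Big|:\ \varphi\in C_c^\infty(B_1),\ \|\varphi\|_\infty+\|\nabla\varphi\|_\infty\le1\Big\}\,dt .$$

**Proposition 2.** *There is an absolute constant $\kappa_0>0$ such that every suitable weak solution in $Q_1$ with $\kappa:=\|v\|_V+P\le\kappa_0$ satisfies $\|u\|_{L^\infty(Q_{1/2})}\le C\kappa$.*

*Proof.* We may assume $\kappa>0$.

**Step 1. Decomposing the pressure.** Let $N(x)=\theta(x)/(4\pi|x|)$, where $\theta\in C_c^\infty(B_{1/8})$ equals $1$ near $0$. Then $-\Delta N=\delta_0-\omega$ with $\omega\in C_c^\infty(B_{1/8})$.

Taking the divergence of the equation gives $-\Delta p=\partial_i\partial_j(v_iv_j)$ in $Q_{7/8}$. Convolving with $N$ in $x$, we obtain
$$p=h+q\quad\text{in }Q_{3/4},\qquad h=\omega*p,\qquad q=(\partial_i\partial_jN)*(v_iv_j).$$
For $x\in B_{3/4}$, the components of $\nabla\omega(x-\cdot)$ are test functions in $B_1$. Hence
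$$\int_{-1}^0\|\nabla h(t)\|_{L^\infty(B_{3/4})}\,dt\le CP.\tag{4}$$

The function $q$ is defined on all of $\mathbb R^3\times(-\infty,0)$. Since $\Delta N$ is a finite measure, $|\xi|^2\hat N$ is bounded. By Plancherel's theorem, convolution with $\partial_i\partial_jN$ is therefore bounded on $L^2$. Away from the origin, its kernel is bounded by $C|x|^{-3}$.

**Step 2. The quadratic terms on one cylinder.** Fix $z_0\in Q_{1/2}$ and translate it to the origin. Until the end of Step 3 we use the new coordinates and consider only $t<0$. In these coordinates $u=v$ and $p=h+q$ on $Q_{1/4}$.

For all $r>0$ define
$$e(r)=\|v\|_{V(Q_r)}^2,\qquad A(r)^2=r^{-3}e(r).$$
The function $e$ is nondecreasing and at most $\kappa^2$. We claim that $G=|v|^2+2|q|$ satisfies
$$\|G\|_{L^1_tL^2_x(Q_r)}\le Cr^{7/2}\int_r^\infty A(s)^2\,\frac{ds}s\qquad\text{for all }r>0.\tag{5}$$

Split $v_iv_j$ into its parts inside and outside $B_{2r}$. Apply the $L^2$ bound to the first part and the kernel bound to the second. For a.e. $t$,
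$$\|G(t)\|_{L^2(B_r)}\le C\|v(t)\|_{L^4(B_{2r})}^2+Cr^{3/2}\int_{|y|>2r}\frac{|v(y,t)|^2}{|y|^3}\,dy .$$
For the first term we use the scaled embedding $H^1\subset L^4$:
$$\|v\|_{L^4(B_{2r})}^2\le Cr^{1/2}\int_{B_{2r}}\big(|\nabla v|^2+r^{-2}|v|^2\big).$$
For the second we write $|y|^{-3}=3\int_{|y|}^\infty s^{-4}ds$. Integration over $-r^2<t<0$ then gives
$$\|G\|_{L^1_tL^2_x(Q_r)}\le Cr^{1/2}e(2r)+Cr^{7/2}\int_{2r}^\infty e(s)s^{-4}\,ds .$$
By monotonicity, $e(2r)\le24r^3\int_{2r}^\infty e(s)s^{-4}ds$. This proves (5).

**Step 3. The Riccati inequality.** Fix $\chi\in C_c^\infty(B_{1/4}\times(-\frac1{16},\frac1{16}))$ with $\chi=1$ on $Q_{1/8}$. For $0<\rho\le1/8$ and $t\le0$ put
$$\zeta=\chi g,\qquad g=\tau^{-3/4}e^{-|x|^2/(8\tau)},\qquad\tau=\rho^2-t .$$
Since $g$ is smooth for $t<\rho^2$, $\zeta$ extends to an admissible function in (1).

The function $g^2$ is a multiple of the backward heat kernel, so $(\partial_t+\Delta)(g^2)=0$ and $\|\zeta(t)\|_2\le C$. Let
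$$d=\max\{\rho,|x|,|t|^{1/2}\}.$$
Since $d^2\le\tau(1+|x|^2/\tau)$, Gaussian decay gives $g\le Cd^{-3/2}$ and $|\nabla g|\le Cd^{-5/2}$. The derivatives of $\chi$ vanish unless $1/8\le d\le1/4$. Hence, uniformly in $\rho$,
$$|(\partial_t+\Delta)(\zeta^2)|\le C,\qquad|\nabla\zeta|\le Cd^{-5/2},\qquad\zeta\ge C^{-1}\rho^{-3/2}\ \text{ on }Q_\rho.\tag{6}$$

Insert $\zeta$ in (1). By (6), the first term on the right is at most $C\kappa^2$. In the second, write $p=h+q$. Because $\operatorname{div}u=0$, we have $\int h\,u\cdot\nabla(\zeta^2)\,dx=-\int\zeta^2u\cdot\nabla h\,dx$. The second term therefore equals
$$2\iint\zeta v\cdot F,\qquad F=(|v|^2+2q)\nabla\zeta-\zeta\nabla h .$$
It follows that the finite quantity
$$X^2=\sup_{t<0}\int\zeta^2|v|^2\,dx+\iint_{t<0}\zeta^2|\nabla v|^2$$
satisfies $X^2\le C\kappa^2+CX\|F\|_{L^1_tL^2_x}$, and so $X\le C\kappa+C\|F\|_{L^1_tL^2_x}$.

By (6), $A(\rho)\le CX$. By (4) and $\|\zeta(t)\|_2\le C$, we have $\|\zeta\nabla h\|_{L^1_tL^2_x}\le C\kappa$. Therefore
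$$A(\rho)\le C\kappa+C\|d^{-5/2}G\|_{L^1_tL^2_x}.\tag{7}$$

For $t<0$ we have the identity $d^{-5/2}=\frac52\int_\rho^\infty\mathbf 1_{Q_r}\,r^{-7/2}dr$. Minkowski's inequality, (5) and Fubini's theorem give
$$\|d^{-5/2}G\|_{L^1_tL^2_x}\le C\int_\rho^\infty\!\!\int_r^\infty A(s)^2\,\frac{ds}s\,dr\le C\int_\rho^\infty A(s)^2\,ds.\tag{8}$$
Combining (7) and (8), we find an absolute constant $K$ such that
$$\boxed{\,A(\rho)\le K\Big(\kappa+\int_\rho^\infty A(r)^2\,dr\Big)\quad\text{for }0<\rho\le\tfrac18.\,}\tag{9}$$
No smallness has been used so far.

**Step 4. Integration.** Take $\kappa_0=\min\{1/32,\,2/K^2\}$ and set
$$y(\rho)=\kappa+\int_\rho^\infty A(r)^2\,dr .$$
Since $A(r)^2\le\kappa^2r^{-3}$, the positive function $y$ is finite and locally Lipschitz on $(0,\infty)$, and
$$y(1/8)\le\kappa+32\kappa^2\le2\kappa .$$
By (9), $(1/y)'=A^2/y^2\le K^2$ a.e. on $(0,1/8)$. Hence
$$\frac1{y(\rho)}\ge\frac1{2\kappa}-\frac{K^2}8\ge\frac1{4\kappa}\qquad\text{for }0<\rho\le\tfrac18 .$$
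Using (9) again, we get $A(\rho)\le4K\kappa$. In the original coordinates, this implies
$$\frac1{|Q_\rho|}\iint_{Q_\rho(z_0)}|v|^2\le C\kappa^2\qquad\text{for all }z_0\in Q_{1/2},\ 0<\rho\le\tfrac18 .$$
As functions of $z_0$, these averages converge to $|v|^2$ in $L^1(Q_{1/2})$ when $\rho\to0$. So $|u|=|v|\le C\kappa$ a.e. in $Q_{1/2}$. ∎

## 4. Conclusion

**Proof of the Theorem.** Assume $\varepsilon\le1$. Proposition 1 gives $\|v\|_V\le C\sqrt\varepsilon$.

By (2), the test functions in the definition of $P$ satisfy $\|\varphi\|_{\dot H^\sigma}\le C$. Hölder's inequality in time then gives $P\le C[p]_\sigma\le C\varepsilon$.

Thus $\kappa\le C\sqrt\varepsilon$, with $C$ independent of $\sigma$. Proposition 2 applies once $\varepsilon_0$ is small enough. ∎

The remaining theorems of [GP] follow at once.

**The $L^1$ pressure criterion** [GP, Theorem 1.5]. *If $\|u\|_{V(Q_1)}+\|p\|_{L^1(Q_1)}$ is small enough, then $u\in L^\infty(Q_{1/2})$.*

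Indeed, $\|v\|_V\le C\|u\|_{V(Q_1)}$ and $P\le\|p\|_{L^1(Q_1)}$, so Proposition 2 applies.

**The Lebesgue criteria** [GP, Theorem 1.6]. *Let $\alpha\in[6/5,2]$ and $\beta=4\alpha/(7\alpha-6)$. If*
$$\int_{-1}^0\Big(\|u\|_{L^{2\alpha}(B_1)}^{2\beta}+\|p\|_{L^\alpha(B_1)}^\beta\Big)dt$$
*is small enough, then $u\in L^\infty(Q_{1/2})$.*

Take $\sigma=3/\alpha-3/2\in[0,1]$, so that $\beta=2/(2-\sigma)$. The Sobolev embedding $\dot H^\sigma\subset L^{6/(3-2\sigma)}$ gives $\|f\|_{-\sigma}\le C_\alpha\|f\|_{L^\alpha(B_1)}$, and the Theorem applies. The case $\alpha=3/2$ contains the classical criterion in terms of $\iint_{Q_1}(|u|^3+|p|^{3/2})$.

**The local energy bound** [GP, Theorem 1.8]. *For every $\sigma\in[0,1]$,*
$$\|u\|_{V(Q_{1/2})}^2\le C[\,|u|^2]_\sigma+C[\,|u|^2+2p]_\sigma^2 .$$

This is Proposition 1, since $v=u$ on $Q_{1/2}$.

## References

These works are cited for credit and comparison. The proofs above use no result from them.

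- [ABP] D. Albritton, T. Barker, C. Prange, *Epsilon regularity for the Navier–Stokes equations via weak-strong uniqueness*, J. Math. Fluid Mech. 25 (2023); arXiv:2211.16188.
- [CKN] L. Caffarelli, R. Kohn, L. Nirenberg, *Partial regularity of suitable weak solutions of the Navier–Stokes equations*, Comm. Pure Appl. Math. 35 (1982), 771–831.
- [CV] K. Choi, A. Vasseur, *Estimates on fractional higher derivatives of weak solutions for the Navier–Stokes equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 31 (2014), 899–945.
- [DW] H. Dong, K. Wang, *Boundary ε-regularity criteria for the 3D Navier–Stokes equations*, arXiv:1812.09973.
- [GP] C. Guevara, N. C. Phuc, *Local energy bounds and ε-regularity criteria for the 3D Navier–Stokes system*, Calc. Var. Partial Differential Equations 56 (2017), Art. 68; arXiv:1702.00449.
- [HWZ] C. He, Y. Wang, D. Zhou, *New ε-regularity criteria of suitable weak solutions of the 3D Navier–Stokes equations at one scale*, arXiv:1709.01382.
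- [JWZ] Q. Jiu, Y. Wang, D. Zhou, *On Wolf's regularity criterion of suitable weak solutions to the Navier–Stokes equations*, arXiv:1805.04841.
- [K] H. Kwon, *The role of the pressure in the regularity theory for the Navier–Stokes equations*, arXiv:2104.03160.
- [L] F.-H. Lin, *A new proof of the Caffarelli–Kohn–Nirenberg theorem*, Comm. Pure Appl. Math. 51 (1998), 241–257.
- [P] N. C. Phuc, *The Navier–Stokes equations in nonendpoint borderline Lorentz spaces*, arXiv:1407.5129.
- [S] V. Scheffer, *Hausdorff measure and the Navier–Stokes equations*, Comm. Math. Phys. 55 (1977), 97–112.
- [SS] G. Seregin, V. Šverák, *Navier–Stokes equations with lower bounds on the pressure*, Arch. Ration. Mech. Anal. 163 (2002), 65–86.
- [V] A. Vasseur, *A new proof of partial regularity of solutions to Navier–Stokes equations*, NoDEA 14 (2007), 753–785.
- [W] J. Wolf, *On the local regularity of suitable weak solutions to the generalized Navier–Stokes equations*, Ann. Univ. Ferrara 61 (2015), 149–171.
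- [WWZ] Y. Wang, G. Wu, D. Zhou, *A regularity criterion at one scale without pressure for suitable weak solutions to the Navier–Stokes equations*, arXiv:1811.09927.
- [WZ] W. Wang, Z. Zhang, *On the interior regularity criteria and the number of singular points to the Navier–Stokes equations*, J. Anal. Math. 123 (2014), 139–170.
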